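\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{An exact unitarity criterion for Hawking radiation as tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which emission statistics can be produced by the unitary
evaporation of a black hole with $e^{S}$ states at each mass. The criterion is
necessary and sufficient, and it allows any initial state and any correlations
between emissions. For a microcanonical black hole it says that no sequence of
emissions may have a probability above the Parikh--Wilczek factor
$e^{\Delta S}$. The known entropy conservation of tunneling radiation is the
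case of equality. We then give explicit conditions under which one fixed
interaction produces a prescribed spectrum and leaves the hole exactly
microcanonical after every emission. This yields an exactly solved
time-dependent Schr\"odinger equation for the complete evaporation of a
Schwarzschild black hole, with the normalized tunneling probabilities, with or
without greybody factors. In this model the average entanglement entropy
follows a Page curve to within $\ln4$.
\end{abstract}
\maketitle

\section{Introduction}

Hawking found that black holes radiate \cite{h75} and argued that their
evaporation turns pure states into mixed states \cite{h76}. Three later
approaches to this information loss problem bear on the present paper.

The first starts from tunneling. With energy conservation included, an emission
that changes the black hole entropy by $\Delta S$ has weight $e^{\Delta S}$
\cite{pw}. If this weight is taken to be the probability, every complete
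sequence of emissions has probability $e^{-S_{BH}}$, and the radiation carries
exactly the Bekenstein--Hawking entropy \cite{zcyz,iy}. Zhang, Corda and Cai
\cite{zcc} conclude from this that evaporation is unitary, and suggest that
information conservation requires this non-thermal spectrum. They also solve a
time-dependent Schr\"odinger equation for one emission, to first order in the
perturbation. Critics have objected that the prefactor is missing and that the
spectrum supplies no unitary mechanism \cite{mathur,roy}.

The second approach assumes unitarity and derives the spectrum. Braunstein and
Patra \cite{bp} obtained the form $e^{\Delta S}$ by approximating the dynamics
by a Haar average, and Ma, Cai, Dong and Sun \cite{ma} obtained it from
canonical typicality. A recent derivation within a model of black hole quantum
mechanics is Ref.~\cite{chu}.

The third approach computes the Page curve \cite{page}, either from gravity
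\cite{pen,aemm} or in models with random dynamics \cite{psq,bhr}. In these
models one chooses the dynamics and then computes or estimates the radiation.

To our knowledge, none of these works answers the inverse question. Given the
joint probabilities of all emissions, is there a unitary evaporation that
produces them exactly? Theorem 1 answers this question completely. Section III
deduces that $e^{\Delta S}$ is the exact upper limit on emission probabilities,
and recovers the entropy count of Refs.~\cite{zcyz,iy,zcc} as the extreme case.
Section IV replaces the first-order calculation of Ref.~\cite{zcc} by an exact
solution for the whole evaporation, in which the hole needs no access to its
earlier radiation. Section V derives the Page curve of that solution.

\section{Hawking radiation as tunneling}

In Planck units, the tunneling weight for the emission of energy $E$ by a
Schwarzschild black hole of mass $M$ is \cite{pw}
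\begin{equation}
\exp\left[-8\pi E\left(M-E/2\right)\right]=\exp(\Delta S).
\end{equation}
To ask which probabilities are unitary we need a Hilbert space. Let the hole
have masses $0=M_0<M_1<\dots<M_N=M$. The states of level $j$ form a space
$\cH_j$ of dimension $D_j=e^{S_j}$, with $1=D_0\le D_1\le\dots\le D_N$. We
write $S_{BH}=S_N$.

Each level $j\ge1$ has a finite set $\cC_j$ of emission channels, and we regard
the sets for different $j$ as disjoint. A channel $e\in\cC_j$ leads to a level
$k(e)<j$ and releases a radiation state $|e\rangle$ of energy $M_j-M_{k(e)}$.
This state may contain one quantum or many. The states belonging to $\cC_j$ are
orthonormal. We assume
\begin{equation}
\sum_{e\in\cC_j}D_{k(e)}\ge D_j , \label{room}
\end{equation}
which can always be arranged by adding channels of probability zero.

A \emph{history} $\gamma=(e_1,\dots,e_n)$ is a sequence of successive emissions
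starting from level $N$. It ends at a level $k(\gamma)$, and we put
$D_\gamma=D_{k(\gamma)}$. The empty history $\emptyset$ ends at level $N$. A
history is \emph{complete} if $k(\gamma)=0$. Let $\cL$ be the set of complete
histories and $\cL_\gamma$ the set of those that begin with $\gamma$. An
\emph{emission law} is any probability distribution $P$ on $\cL$, and we write
$P(\gamma)=P(\cL_\gamma)$. Histories are \emph{mutually exclusive} if none of
them is an initial segment of another.

A \emph{unitary evaporation} assigns to each incomplete history $\gamma$
operators
\begin{equation}
K_{e|\gamma}:\cH_{k(\gamma)}\to\cH_{k(e)},\qquad
\sum_{e\in\cC_{k(\gamma)}}K_{e|\gamma}^\dagger K_{e|\gamma}=1 .
\end{equation}
Define $A_\emptyset=1$ and $A_{\gamma e}=K_{e|\gamma}A_\gamma$. An initial
state $\psi\in\cH_N$ ends as the radiation state
$\sum_{\gamma\in\cL}(A_\gamma\psi)|\gamma\rangle$, where
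$|\gamma\rangle=|e_1\rangle|e_2\rangle\cdots$. This map is an isometry, so no
information is lost. Section IV gives a Hamiltonian that generates it. The
evaporation \emph{produces $P$ from a density matrix $\sigma$} if
$\tr(A_\gamma\sigma A_\gamma^\dagger)=P(\gamma)$ for all $\gamma$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\sigma$ be a state on $\cH_N$
with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Put
$\Lambda(d)=\lambda_1+\dots+\lambda_d$, with $\Lambda(d)=1$ for $d\ge D_N$.
Some unitary evaporation produces $P$ from $\sigma$ if and only if}
\begin{equation}
\sum_{\gamma\in\cA}P(\gamma)\le\Lambda\Big(\sum_{\gamma\in\cA}D_\gamma\Big)
\label{crit}
\end{equation}
\emph{for every family $\cA$ of mutually exclusive histories.}\medskip

Without intermediate levels this is the Schur--Horn theorem \cite{horn}. The
second step of the proof is the scaling method of Barthe \cite{barthe}, which
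Franks \cite{franks} extended to arbitrary spectra. The third step is the usual
sequential generation of a state \cite{schon}. We give all steps in full.

\emph{Necessity.} The operator $F_\gamma=A_\gamma^\dagger A_\gamma$ has rank at
most $D_\gamma$, and $F_\gamma=\sum_eF_{\gamma e}$. Hence
$F=\sum_{\gamma\in\cA}F_\gamma$ satisfies $0\le F\le1$ and has rank at most
$d=\sum_{\gamma\in\cA}D_\gamma$. It lies below a projector of rank at most $d$,
so $\tr\sigma F\le\Lambda(d)$.

\emph{Sufficiency, first step: a matrix with the right ranks.} Let
$B\subseteq\cL$. For complete $\gamma$, put $\nu_\gamma(B)=1$ if $\gamma\in B$
and $\nu_\gamma(B)=0$ otherwise. For incomplete $\gamma$, put
\begin{equation}
\nu_\gamma(B)=\min\Big\{D_\gamma,\ \sum_e\nu_{\gamma e}(B)\Big\}.
\end{equation}
Write $\nu=\nu_\emptyset$. Unwinding the recursion shows that
$\nu(B)=\sum_{\gamma\in\cA}D_\gamma$ for a mutually exclusive family $\cA$
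whose sets $\cL_\gamma$ cover $B$. Equations (\ref{crit}) and (\ref{room})
therefore give
\begin{equation}
P(B)\le\Lambda(\nu(B)),\qquad \nu(\cL)=D_N. \label{poly}
\end{equation}

We construct matrices $X_\gamma$, with rows labeled by $\cL_\gamma$ and with
$D_\gamma$ columns, that have the following property. For every $B$ and every
$i\le D_\gamma$, the rows in $B$, cut to the first $i$ columns, have rank
$\min\{i,\nu_\gamma(B)\}$. For complete $\gamma$ take $X_\gamma=(1)$. Otherwise
take $X_\gamma=(\bigoplus_eX_{\gamma e})\,Q$, where $Q$ has $D_\gamma$ columns.
By induction, the rows in $B$ of the direct sum have rank
$s=\sum_e\nu_{\gamma e}(B)$. Multiplication by the first $i$ columns of $Q$
gives rank $\min\{i,s\}=\min\{i,\nu_\gamma(B)\}$, unless $Q$ lies in a proper
algebraic subset. There are finitely many pairs $(B,i)$, so a suitable $Q$
exists.

The matrix $X=X_\emptyset$ has $D_N$ independent columns. Its rows in
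$\cL_\gamma$ equal $X_\gamma$ times another matrix, so they have rank at most
$D_\gamma$.

\emph{Second step: the probabilities.} Let $t$ be a real diagonal matrix with
entries $t_\ell$, $\ell\in\cL$. Gram--Schmidt orthonormalization of the columns
of $e^{t/2}X$ gives an isometry $Y(t)$. Its rows in $\cL_\gamma$ still have
rank at most $D_\gamma$. Let $X^{(i)}$ consist of the first $i$ columns of $X$.
Put $\mu_i=\lambda_i-\lambda_{i+1}\ge0$, with $\lambda_{D_N+1}=0$, and define
\begin{equation}
f(t)=\sum_{i=1}^{D_N}\mu_i\ln\det\big(X^{(i)\dagger}e^{t}X^{(i)}\big)
-\sum_{\ell\in\cL}P(\ell)\,t_\ell .
\end{equation}
The derivative of the $i$th logarithm with respect to $t_\ell$ is the $\ell$th
diagonal entry of the projector onto the range of $e^{t/2}X^{(i)}$. This entry
is $\sum_{a\le i}|Y_{\ell a}|^2$. Identifying the columns with the eigenvectors
of $\sigma$, we obtain
\begin{equation}
\partial f/\partial t_\ell=\big(Y(t)\,\sigma\,Y(t)^\dagger\big)_{\ell\ell}-P(\ell).
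\label{grad}
\end{equation}

The function $f$ is bounded below. To see this, number the complete histories
so that $t_1\ge\dots\ge t_L$, and let $B_m$ consist of the first $m$ of them.
The rows $m$ at which $\min\{i,\nu(B_m)\}$ increases form an invertible
$i\times i$ submatrix of $X^{(i)}$. Keep only this term in the Cauchy--Binet
expansion of the $i$th determinant. Let $\kappa$ be the smallest squared
modulus of a nonzero minor of $X$, and put $g_m=\Lambda(\nu(B_m))-P(B_m)$.
Since $\sum_i\mu_i\min\{i,d\}=\Lambda(d)$ and $g_0=g_L=0$, we find
\begin{equation}
f(t)-\lambda_1\ln\kappa\ \ge\ \sum_{m=1}^Lt_m(g_m-g_{m-1})
=\sum_{m=1}^{L-1}(t_m-t_{m+1})\,g_m\ \ge\ 0,
\end{equation}
where the last step uses Eq.~(\ref{poly}).

Now let $t_\epsilon$ minimize $f(t)+\epsilon|t|^2$. Then
$\epsilon|t_\epsilon|^2\le f(0)-\inf f$, so
$|\nabla f(t_\epsilon)|=2\epsilon|t_\epsilon|\to0$ as $\epsilon\to0$. The
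isometries form a compact set, so $Y(t_\epsilon)$ has a limit point $Y$. By
Eq.~(\ref{grad}), $Y\sigma Y^\dagger$ has diagonal $P$. Upper bounds on ranks
are preserved in the limit.

\emph{Third step: the successive emissions.} Let $Y_\gamma$ consist of the rows
of $Y$ in $\cL_\gamma$, and put $F_\gamma=Y_\gamma^\dagger Y_\gamma$. Then
$F_\emptyset=1$, $F_\gamma=\sum_eF_{\gamma e}$ and
$\tr\sigma F_\gamma=P(\gamma)$. Since $F_\gamma$ has rank at most $D_\gamma$,
we can write $F_\gamma=A_\gamma^\dagger A_\gamma$ with
$A_\gamma:\cH_N\to\cH_{k(\gamma)}$ and $A_\emptyset=1$. The map
$A_\gamma\psi\mapsto\bigoplus_eA_{\gamma e}\psi$ preserves norms, so it is well
defined on the range of $A_\gamma$. By Eq.~(\ref{room}) it extends to an
isometry from $\cH_{k(\gamma)}$ into $\bigoplus_e\cH_{k(e)}$. Its components
are the required $K_{e|\gamma}$. \hfill$\square$

\section{Statistical interpretation of entropy}

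A black hole of which only the mass is known has the microcanonical state
$\sigma=1/D_N$. Then $\Lambda(d)=\min\{1,d/D_N\}$, and Eq.~(\ref{crit}) holds
for all families as soon as it holds for single histories. This gives the
following statement.

\medskip\noindent\textbf{Corollary 1.} \emph{An emission law is produced from
the microcanonical state by some unitary evaporation if and only if, for every
history $\gamma$,}
\begin{equation}
P(\gamma)\le\exp\big(S_{k(\gamma)}-S_{BH}\big). \label{pwbound}
\end{equation}

The tunneling factor is thus the only restriction that unitarity places on the
counting statistics. In particular, every complete history has
$P(\gamma)\le e^{-S_{BH}}$. The entropy of the emission record and the number
$\Omega$ of complete histories with nonzero probability therefore obey
\begin{equation}
S_{\rm rec}=-\sum_{\gamma\in\cL}P(\gamma)\ln P(\gamma)\ge S_{BH},
\qquad \Omega\ge e^{S_{BH}} .
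\end{equation}
Either inequality is an equality exactly when all these histories have
probability $e^{-S_{BH}}$. In that case, in \emph{any} unitary evaporation
producing $P$, the corresponding $F_\gamma$ are $D_N$ rank-one projectors that
sum to the identity. They define an orthonormal basis of microstates, each of
which radiates one definite history. This is the precise sense in which
histories count microstates, as proposed in Refs.~\cite{zcyz,iy,zcc}.

The equality $S_{\rm rec}=S_{BH}$ is not necessary for unitarity, since
Eq.~(\ref{pwbound}) may be strict. It is also not sufficient. A hole with four
states and five complete histories of probabilities
$\frac12,\frac18,\frac18,\frac18,\frac18$ has $S_{\rm rec}=\ln4$ but violates
Eq.~(\ref{pwbound}). Furthermore, no emission law can prove that a given
process is unitary, because one can always discard the state of the hole and
sample from $P$. What the law decides is whether a unitary process is possible.

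From now on we consider laws in which each emission depends only on the current
mass, so that $P(\gamma)=p_{e_1}\cdots p_{e_n}$. We drop channels with $p_e=0$.
For $e\in\cC_j$ define
\begin{equation}
r_e=D_{k(e)}/D_j=e^{\Delta S_e},\qquad c_e=p_e/r_e .
\end{equation}
Thus $c_e$ is the prefactor of the tunneling formula. For a complete history,
$-\ln P(\gamma)=S_{BH}+\sum_m\ln(1/c_{e_m})$, so $\ln(1/c_e)$ is the entropy
produced by the emission $e$. The calculation of Ref.~\cite{zcc} has $c_e=1$,
which requires $\sum_{e\in\cC_j}e^{\Delta S_e}=1$. Evaporation into empty space
instead produces entropy \cite{zurek}. Corollary 1 shows that every law with
all $c_e\le1$ is compatible with unitarity.

\section{Time-dependent Schr\"odinger equation for black hole evaporation}

We first give the Hamiltonian of a unitary evaporation. Provide a fresh
radiation register, in its vacuum $|0\rangle$, for each emission. Let $H_0$ be
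the mass of the hole plus the energy of the radiation. For incomplete $\gamma$
of length $n-1$ and $\phi\in\cH_{k(\gamma)}$, define
\begin{equation}
V_n\,\phi\,|\gamma\rangle|0\rangle=\sum_e(K_{e|\gamma}\phi)\,|\gamma\rangle|e\rangle ,
\end{equation}
and let $V_n$ vanish on the orthogonal complement of these vectors. It is a
partial isometry with $[V_n,H_0]=0$ and $V_n^2=0$. During the $n$th time
interval take
\begin{equation}
H(t)=H_0+i\dot\theta(t)\,(V_n-V_n^\dagger),
\end{equation}
where $\theta$ rises from $0$ to $\pi/2$. The state $\Psi$ at the start of the
interval has its $n$th register empty, so $V_n^\dagger\Psi=0$. In the
interaction picture the exact solution is
\begin{equation}
\Psi(t)=e^{\theta(V_n-V_n^\dagger)}\Psi
=\big[1+(\cos\theta-1)V_n^\dagger V_n+\sin\theta\,V_n\big]\Psi .
\end{equation}
At $\theta=\pi/2$ every surviving hole has emitted once. After $N$ intervals
only radiation remains.

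In Theorem 1 the operators $K_{e|\gamma}$ may depend on radiation that has
already left. A physical black hole should not need this. It should also be
described by its mass alone after each emission, as is assumed whenever the
tunneling formula is iterated. We therefore call a set of operators
$K_e:\cH_j\to\cH_{k(e)}$, $e\in\cC_j$, a \emph{hairless emission} if
\begin{equation}
\sum_{e\in\cC_j}K_e^\dagger K_e=1,\qquad K_eK_e^\dagger=c_e\,1 .
\label{hairless}
\end{equation}
If every level has one, we put $K_{e|\gamma}=K_e$. Then $V_n$ can be replaced
by one fixed operator acting only on the hole and the $n$th register. Moreover,
\begin{equation}
A_\gamma A_\gamma^\dagger=P(\gamma)\,\frac{D_N}{D_\gamma}\,1 . \label{flat}
\end{equation}
Starting from the microcanonical state, each history has exactly the
probability $P(\gamma)$ and leaves the hole exactly microcanonical.

Equation (\ref{hairless}) requires $c_e\le1$, but this is not enough. Write
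$c_{\max}$ and $r_{\max}$ for the maxima over $\cC_j$.

\medskip\noindent\textbf{Theorem 2.} \emph{Level $j$ has a hairless emission if
either of the following holds:}
\begin{equation}
\text{(a)}\quad\sum_{e\in\cC_j}c_e\min\{r_e,1-r_e\}\ge2c_{\max},\qquad\qquad
\text{(b)}\quad c_{\max}+r_{\max}\le1 .
\end{equation}
\emph{In particular, if every channel has $\Delta S_e\le-\ln2$, then
$p_e\le\frac12e^{\Delta S_e}$ is sufficient. The constant $\frac12$ in this
bound cannot be increased.}\medskip

Condition (b) reads $p_e\le(1-r_{\max})e^{\Delta S_e}$, so it approaches the
necessary condition when each step removes a large entropy.

Solving Eq.~(\ref{hairless}) amounts to finding projectors $\Pi_e$ of rank
$D_{k(e)}$ on $\cH_j$ such that $\Phi=\sum_ec_e\Pi_e$ equals $1$. Indeed, $K_e$
is then $\sqrt{c_e}$ times a unitary identification of the range of $\Pi_e$
with $\cH_{k(e)}$. Such families are known as tight fusion frames. Their
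existence is governed by the Horn--Klyachko inequalities \cite{kly,mrs,blr},
which are impractical in dimension $e^{S}$. We use the frame potential
$\tr\Phi^2$ \cite{bf,cf,mrs}, together with a dimension count familiar from
quiver representations. For equal $c_e$, condition (a) corresponds to Kac's
fundamental region for a star-shaped quiver \cite{kac}.

\emph{Proof of sufficiency.} Choose projectors of the given ranks that minimize
$\tr\Phi^2$. Stationarity under a rotation of $\Pi_e$ gives $[\Pi_e,\Phi]=0$.
We have $\tr\Phi=D_j\sum_ep_e=D_j$. Suppose that $\Phi\ne1$, and let $W$ be the
span of its eigenvectors with eigenvalue above $1$. Then $x=\dim W/D_j$ lies in
$(0,1)$, and every $\Pi_e$ preserves $W$ and $W^\perp$. Let $\alpha_e$ and
$\beta_e$ be the ranks of $\Pi_e$ on $W$ and $W^\perp$, divided by the
dimensions of these spaces. Taking traces gives
\begin{equation}
r_e=x\alpha_e+(1-x)\beta_e,\qquad \sum_ec_e\alpha_e>1>\sum_ec_e\beta_e .
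\label{ab}
\end{equation}

We claim that $\sum_e\alpha_e(1-\beta_e)\le1$. The maps $G_e:W\to W^\perp$ with
$G_e=(1-\Pi_e)G_e\Pi_e$ form a space of dimension
$\alpha_e(1-\beta_e)\dim W\dim W^\perp$. If the claim fails, there are such
maps, not all zero, with $\sum_ec_eG_e=0$. Extend them by zero on $W^\perp$.
Conjugation by $\exp[s(G_e-G_e^\dagger)]$ changes $\Pi_e$ into
\begin{equation}
\Pi_e+s(G_e+G_e^\dagger)+s^2(G_eG_e^\dagger-G_e^\dagger G_e)+O(s^3).
\end{equation}
The linear terms cancel in $\Phi$, so $\tr\Phi^2$ changes by
\begin{equation}
2s^2\sum_ec_e\tr\big[\Phi\,(G_eG_e^\dagger-G_e^\dagger G_e)\big]+O(s^3).
\end{equation}
The operators $G_eG_e^\dagger$ and $G_e^\dagger G_e$ have equal traces. The
first is supported where $\Phi\le1$ and the second where $\Phi>1$. The change
is therefore negative for small $s\neq0$, which contradicts minimality. This
proves the claim, and hence
\begin{equation}
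J\equiv\sum_ec_e\alpha_e(1-\beta_e)\le c_{\max}. \label{J}
\end{equation}

Assume (a). If $r$ lies between $\alpha$ and $\beta$, then
$\alpha+\beta-2\alpha\beta\ge\min\{r,1-r\}$. Indeed, the left side is symmetric
and affine in each variable, and its values at the corners of
$[0,r]\times[r,1]$ are $r$, $1$, $2r(1-r)$ and $1-r$. With Eq.~(\ref{ab}) this
gives
\begin{equation}
2J=\sum_ec_e(\alpha_e+\beta_e-2\alpha_e\beta_e)+\sum_ec_e(\alpha_e-\beta_e)
>\sum_ec_e\min\{r_e,1-r_e\}\ge2c_{\max},
\end{equation}
contrary to Eq.~(\ref{J}).

Assume (b), and write $R=r_{\max}<1$. Put $u_e=x\alpha_e/r_e\in[0,1]$ and
$\bar u=\sum_ep_eu_e$. By Eq.~(\ref{ab}), $\bar u>x$ and
$(1-x)(1-\beta_e)=1-x-r_e(1-u_e)$. Using $r_e\le R$ and then convexity,
\begin{equation}
x(1-x)J\ge\sum_ep_eu_e(1-x-R+Ru_e)\ge\bar u\,(1-x-R+R\bar u)>x(1-x)(1-R).
\end{equation}
Thus $J>1-R\ge c_{\max}$, again contrary to Eq.~(\ref{J}). In both cases we
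conclude that $\Phi=1$.

\emph{Proof of sharpness.} The example belongs to the theory of scalar sums of
projectors \cite{krs}. Take $D_j=2d+3$ with $d$ not divisible by $3$, and four
equally likely channels with $D_{k(e)}=d$. Then $r_e<\frac12$, and
$c_e=D_j/(4d)$ tends to $\frac12$ as $d\to\infty$. A hairless emission would
give $\Pi_1+\Pi_2+\Pi_3+\Pi_4=2-\epsilon$ with $\epsilon=6/D_j$.

If $a\in(0,2)$ is an eigenvalue of a sum $\Pi+\Pi'$ of two projectors, so is
$2-a$. This holds because $\Pi+\Pi'-1$ and $\Pi-\Pi'$ anticommute and their
squares sum to $1$. Let $\Sigma\subset[0,2-\epsilon]$ be the union of the
spectra of $\Pi_1+\Pi_2$ and $\Pi_3+\Pi_4$. It contains $0$, since $2d<D_j$. If
$a\in\Sigma$ and $a<2-\epsilon$, then $2-\epsilon-a\in\Sigma$, and so
$a+\epsilon\in\Sigma$. The progression $0,\epsilon,2\epsilon,\dots$ must
therefore hit $2-\epsilon$ exactly. This makes $2/\epsilon=D_j/3$ an integer,
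which is false. \hfill$\square$

\medskip We now apply Theorem 2 to the whole life of a Schwarzschild black hole.
Let $M_j=j\delta$ and $D_j=\lfloor\exp(4\pi M_j^2)\rfloor$, and let
$T_H=1/(8\pi M)$ be the initial temperature. A channel $e\in\cC_j$ of energy
$E$ is given the probability
\begin{equation}
p_e=\frac{w_e}{Z_j}\exp\left[-8\pi E\left(M_j-E/2\right)\right],
\qquad 0\le w_e\le1, \label{law}
\end{equation}
where $Z_j$ normalizes the probabilities at level $j$.

\medskip\noindent\textbf{Corollary 2.} \emph{Let $0<w\le1$. Suppose that, at
every level $j$, each energy $E\in\{\delta,2\delta,\dots,M_j\}$ with
$0.4\le8\pi M_jE\le1.4$ has a channel with $w_e\ge w$. If
$\delta\le wT_H/100$, then every level has a hairless emission. One fixed
energy-conserving interaction thus evaporates the hole completely and, from the
microcanonical state, produces the law (\ref{law}) exactly.}\medskip

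\emph{Proof.} If $D_j=1$, take $K_e=\sqrt{p_e}$. Otherwise $4\pi M_j^2\ge\ln2$.
Since $y/2\le\lfloor y\rfloor\le y$ for $y\ge1$, every channel has
$c_e\le2/Z_j$. Put $s_k=4\pi(M_j^2-M_k^2)$ and consider the levels $k$ with
$\ln\frac32<s_k\le\ln2$. Consecutive values of $s_k$ differ by at most
$\delta/T_H\le w/100$, and $\ln\frac43>0.28$. There are therefore at least
$24/w$ such levels.

For each of them, $E=M_j-M_k$ satisfies $s_k\le8\pi M_jE\le2s_k$. Hence some
channel to level $k$ has $w_e\ge w$, and so $p_e\ge w/(2Z_j)$. Also
$D_k<\frac23(D_j+1)$, that is, $3D_k\le2D_j+1$. This gives $r_e\le\frac34$,
directly for $D_j\ge4$ and by integrality for $D_j=2,3$. Thus
\begin{equation}
c_e\min\{r_e,1-r_e\}=p_e\min\{1,(1-r_e)/r_e\}\ge w/(6Z_j).
\end{equation}
These channels contribute at least $4/Z_j\ge2c_{\max}$ to the sum in (a).
\hfill$\square$

\medskip Three choices of $w_e$ are of interest. The first is $w_e=1$, with one
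channel for each energy. This is the normalized Parikh--Wilczek spectrum.

The second is $w_e=e^{-4\pi E^2}$, for which $p_e\propto e^{-8\pi M_jE}$. Here
we may take $w=e^{-0.7}$, because $4\pi E^2\le4\pi M_jE\le0.7$ in the stated
range. A strictly Boltzmann spectrum at the instantaneous temperature is
therefore exactly unitary too, so the non-thermal term is not required.

The third includes greybody factors $\Gamma_i$ and many-particle emission. Take
as channels the nonempty Fock states of a time bin of length $2\pi/\delta$,
with finitely many partial waves. In Hawking's state, mode $i$ is thermal with
mean occupation $\Gamma_ix_i/(1\mp x_i)$, where $x_i=e^{-8\pi M_j\omega_i}$ and
the upper sign refers to bosons \cite{h75,page76}. The occupations $\{n_i\}$
then have probability proportional to $w_e\,e^{-8\pi M_jE}$, with
\begin{equation}
w_e=\prod_i\left[\frac{\Gamma_i}{1\mp(1-\Gamma_i)x_i}\right]^{n_i}.
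\end{equation}
Each bracket lies between $\Gamma_i/2$ and $1$. Including back-reaction through
the tunneling factor gives Eq.~(\ref{law}). For a massless field, $\Gamma_i$ is
a positive continuous function of $M_j\omega_i$, so the one-particle channels
supply a constant $w$ that is independent of $M$.

\section{Entanglement entropy of the radiation}

It remains to follow a pure initial state $\psi$. Assume that every level has a
hairless emission. Equation (\ref{hairless}) is unchanged by $K_e\to U_eK_e$,
where $U_e$ is any unitary on $\cH_{k(e)}$. We draw the $U_e$ once,
independently and with Haar measure. Every outcome of this draw produces the
law $P$ exactly from the microcanonical state.

Let $\cG_n$ consist of the histories of length $n$ and the shorter complete
histories. Let $q_k$ be the probability of level $k$ after $n$ steps. With
$v_\gamma=A_\gamma\psi$, the state of the hole is
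$\rho_n=\sum_{\gamma\in\cG_n}v_\gamma v_\gamma^\dagger$. Its entropy
$S(\rho_n)$ equals that of the radiation. Define
\begin{equation}
S_{\rm Page}(n)=\sum_{\gamma\in\cG_n}P(\gamma)
\min\big\{-\ln P(\gamma),\ S_{k(\gamma)}-\ln q_{k(\gamma)}\big\}.
\end{equation}
The first entry is the growing entropy of the emission record. The second is
the entropy of the remaining hole, including the uncertainty of its mass. A
minimum inside an average is familiar from entanglement transitions with energy
fluctuations \cite{ms,dw}.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\psi$ be uniformly distributed
over the unit vectors of $\cH_N$.}

\emph{(i) For every choice of the $U_e$, the probability
$P_\psi(\gamma)=\|v_\gamma\|^2$ has mean $P(\gamma)$ and relative variance
$(D_N/D_\gamma-1)/(D_N+1)<1/D_\gamma$. No unitary evaporation that produces $P$
from the microcanonical state has a smaller variance. The mutual information
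between $\psi$ and the record is at most
$\sum_{\gamma\in\cG_n}P(\gamma)\ln(1+1/D_\gamma)\le\ln2$.}

\emph{(ii) For every $n$, the average over $\psi$ and the $U_e$ satisfies}
\begin{equation}
-\ln4\le\EE\,S(\rho_n)-S_{\rm Page}(n)\le1/e .
\end{equation}

\emph{Proof of (i).} For operators $F,F'$ on $\cH_N$,
\begin{equation}
\EE_\psi\,\langle\psi|F|\psi\rangle\langle\psi|F'|\psi\rangle
=\frac{\tr F\,\tr F'+\tr FF'}{D_N(D_N+1)} . \label{haar}
\end{equation}
In any unitary evaporation producing $P$, the operator $F_\gamma$ has trace
$D_NP(\gamma)$ and rank at most $D_\gamma$. Hence
$\tr F_\gamma^2\ge D_N^2P(\gamma)^2/D_\gamma$, and Eq.~(\ref{flat}) gives
equality. This proves the statements about the variance. By Jensen's
inequality, the mutual information $\sum_\gamma\EE[P_\psi\ln(P_\psi/P)]$ is at
most $\sum_\gamma P\ln(\EE P_\psi^2/P^2)$, which gives the last statement.

\emph{Proof of (ii).} Equation (\ref{haar}) and $\tr FF'\le\tr F\,\tr F'$ for
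positive operators give, for any two histories,
\begin{equation}
\EE\,\|v_\gamma\|^2\|v_{\gamma'}\|^2\le2P(\gamma)P(\gamma'). \label{norms}
\end{equation}
We show that distinct $\gamma,\gamma'\in\cG_n$ ending at the same level $k$
satisfy
\begin{equation}
\EE\,|\langle v_\gamma|v_{\gamma'}\rangle|^2\le2P(\gamma)P(\gamma')/D_k .
\label{overlap}
\end{equation}
For $k=0$ this is Eq.~(\ref{norms}). For $k\ge1$ both histories have length
$n$. Let $m$ be the last step at which their channels differ. Then $e_m$ and
$e'_m$ lead to the same level $l$. The mass strictly decreases, so $U_{e_m}$
and $U_{e'_m}$ occur nowhere else in either history. Given $\psi$ and all the
other unitaries, the two vectors after step $m$ therefore have fixed norms and
independent uniform directions in $\cH_l$.

The remaining steps apply a common operator $C$ with
$CC^\dagger=p\,D_l/D_k$, where $p$ is the product of their probabilities.
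Averaging over the two directions gives the product of the two squared norms
times $\tr(C^\dagger C)^2/D_l^2=p^2/D_k$. Applying Eq.~(\ref{norms}) to the
first $m$ steps proves Eq.~(\ref{overlap}).

Put $a_\gamma=\|v_\gamma\|^2$ and
$b_\gamma=\langle v_\gamma|\rho_n|v_\gamma\rangle$. Vectors at different levels
are orthogonal, so Eqs.~(\ref{norms}) and (\ref{overlap}) give
\begin{equation}
\EE\,b_\gamma\le4P(\gamma)\max\{P(\gamma),\ q_{k(\gamma)}/D_\gamma\}.
\end{equation}
Concavity of the logarithm gives
$S(\rho_n)=-\sum_\gamma\langle v_\gamma|\ln\rho_n|v_\gamma\rangle
\ge\sum_\gamma a_\gamma\ln(a_\gamma/b_\gamma)$. The function $a\ln(a/b)$ is
jointly convex, and $\EE\,a_\gamma=P(\gamma)$. Hence
$\EE\,S(\rho_n)\ge S_{\rm Page}(n)-\ln4$.

For the upper bound we use that $\eta(A)=-\tr A\ln A$ is concave and
subadditive on positive operators. Each history with
$P(\gamma)\ge q_{k(\gamma)}/D_\gamma$ contributes at most
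$\EE\,\eta(v_\gamma v_\gamma^\dagger)\le-P(\gamma)\ln P(\gamma)$. Let $h_k$ be
the total probability of the other histories that end at level $k$. By
Eq.~(\ref{flat}), the mean of their part of $\rho_n$ equals $h_k/D_k$ times the
identity on each $\cH_k$. They therefore contribute at most
\begin{equation}
\sum_kh_k\ln\frac{D_k}{h_k}
=\sum_kh_k\ln\frac{D_k}{q_k}+\sum_kh_k\ln\frac{q_k}{h_k}.
\end{equation}
The last sum is at most $\sum_kq_k/e=1/e$. Adding the two contributions gives
the upper bound. \hfill$\square$

\section{Discussion and Conclusion}

For a black hole with $e^{S}$ states at each mass, Eq.~(\ref{crit}) decides
which emission statistics are compatible with unitary evaporation. The
tunneling factor is their exact upper limit in the microcanonical state, and
the entropy conservation of Ref.~\cite{zcc} describes the laws that attain it.
Below this limit lie the normalized tunneling spectrum, the Boltzmann spectrum
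and the many-particle spectrum with greybody factors. At fine enough energy
resolution, each is produced exactly by one fixed interaction that keeps the
hole microcanonical until it disappears.

The results also show where the information goes. In these evaporations the
final radiation contains the whole initial state. Yet the record of energies
and particle numbers holds at most one bit about a uniformly random microstate,
in line with the known bound for measurements on random states \cite{jrw}. The
rest is recoverable only by measurements sensitive to coherence between
histories. Correlations between the emitted energies do not suffice.

These are theorems about Hilbert space models. We assumed the finite state
count and a discrete mass spectrum, and we did not track charge or angular
momentum. We did not derive the operators $K_e$ from gravity, and the results
say nothing about the smoothness of the horizon. The conditions of Theorem 2
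are sufficient but not necessary. It remains open whether every law with
$p_e\le e^{\Delta S_e}$ can be produced by operators independent of the earlier
radiation, if the hole is allowed to depart from the microcanonical state.

\end{document}
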